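\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\A}[1]{\textbf{(#1)}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[Exact representation and IBP formulae with bounded weights]{Exact representation and integration by parts formulae with bounded weights for hypoelliptic diffusions and stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the marginal law of a smooth non-explosive diffusion satisfying H\"ormander's condition is exactly the law of the last state of a Markov chain on a random time grid. No weight appears, and neither ellipticity nor a growth condition is assumed. Under a moment condition, the chain is simulated at finite expected cost. For non-smooth payoffs, we represent the derivatives of every order with respect to the initial value by bounded weights, whose size in small time is optimal. If the coefficients have bounded derivatives, exact simulation at finite expected cost requires H\"ormander's condition at the starting point only. The results apply to the Stein--Stein, Scott, Hull--White and $3/2$ models, and to the Heston model under the strict Feller condition.
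\end{abstract}

\maketitle

\section{Introduction}

We study the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=V_0(X_t)\,dt+\sum_{i=1}^m V_i(X_t)\circ dB^i_t,\qquad X_0=x_0,
\end{equation}
on an open set $D\subset\R^d$. Our motivating example is the stochastic volatility model
\begin{equation}\label{sv}
dS_t=\mu S_t\,dt+\sigma_S(Y_t)S_t\,dW_t,\qquad dY_t=b_Y(Y_t)\,dt+\sigma_Y(Y_t)\,dB_t,\qquad d\langle W,B\rangle_t=\rho\,dt,
\end{equation}
with $|\rho|<1$ and $X=(\ln S,Y)$. We look for formulae
\begin{equation}\label{goal}
\partial^\alpha_{x_0}\E[h(X_T)]=\E[h(\bar X)\,\Theta_\alpha],
\end{equation}
valid for non-smooth $h$, in which $(\bar X,\Theta_\alpha)$ can be simulated without any error. For $\alpha=0$ this represents the price of a European option. For $\alpha\neq0$ it is an integration by parts (IBP) formula for a Greek.

Formulae of this kind were derived from the parametrix method by Bally and Kohatsu-Higa \cite{BK}, and developed in \cite{AK,HTT,FKL}. Chen, Frikha and Li \cite{CFL} proved \eqref{goal} for \eqref{sv} and $|\alpha|\le1$. They allow an unbounded drift $b_Y$ with bounded derivatives, but need $\sigma_S,\sigma_Y\in\mathcal C_b^\infty$ to be bounded away from zero. This excludes the Stein--Stein and Heston models. Their weights are signed and unbounded, with finite moments for a suitable law of the time grid.

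The best possible outcome for $\alpha=0$ is $\Theta_0=1$, that is, exact simulation. It goes back to Beskos and Roberts \cite{BR} in dimension one, and to Broadie and Kaya \cite{BrK} for the Heston model, where it rests on Fourier inversion. The first generic multivariate algorithm, due to Blanchet and Zhang \cite{BZ}, has infinite expected running time. Blanchet, Jin and Liu \cite{BJL} recently achieved finite expected cost for uniformly elliptic equations with $\mathcal C^1_b$ coefficients. We know of no earlier generic result with finite expected cost for degenerate equations.

We remove both ellipticity and boundedness, and we treat all $\alpha$.
\begin{enumerate}
\item Under H\"ormander's condition on $D$, and with no growth assumption, \eqref{goal} holds with $\Theta_0=1$. The expected cost is bounded by an additive functional of $X$ (Theorem \ref{thm:exact}).
\item For coefficients with bounded derivatives, exact simulation at finite expected cost needs H\"ormander's condition at $x_0$ only (Theorem \ref{thm:point}). In particular, the uniform ellipticity assumed in \cite{CFL} can be replaced by $\sigma_S(y_0)\sigma_Y(y_0)\ne0$.
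\item If H\"ormander's condition holds at $x_0$ with order $k$, then \eqref{goal} holds for every $\alpha$ with $|\Theta_\alpha|\le C(T\wedge1)^{-k|\alpha|/2}$ almost surely. The exponent is optimal (Theorem \ref{thm:ibp} and Remark \ref{rem:sharp}).
\end{enumerate}

The main new step is a parametrix whose error is \emph{nonnegative}. We damp the heat kernel of a nilpotent model in time and compose it with a convex function. The result is a compactly supported subsolution of the forward equation. Its error is a probability density, which we use as the transition kernel of a Markov chain.

Several ingredients are borrowed. The nilpotent model and the lifting come from Rothschild and Stein \cite{RS} and Kusuoka and Stroock \cite{KS3}. Mean value formulae on heat balls are classical \cite{Wat}, and were used for simulation in \cite{DH}. Random walks built on Levi functions with nonnegative kernels appear in \cite{ENS}. The combination of a transfer of derivatives with local IBPs follows the strategy of \cite{FKL,CFL}. Appendix \ref{app:tech} uses cubature with recombination \cite{LV,LL} and the series method \cite{Dev}.

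The results have the following limits. We need smooth time-homogeneous coefficients and access to their derivatives, so in the bounded uniformly elliptic case the hypotheses of \cite{BJL} are weaker than ours. Our sampler does not handle attainable boundaries. The algorithms involve constants that we prove to exist but do not compute. For elliptic equations, Theorems \ref{thm:exact} and \ref{thm:ibp} use only Gaussian kernels. In the degenerate case, and in Theorem \ref{thm:point}, we use a numerical subroutine for which we claim finite expected cost but no practical efficiency.

Section \ref{sec:prelim} contains the assumptions and the construction of the chain. Section \ref{sec:rep} states the representation of the marginal law, and Section \ref{sec:ibp} proves the IBP formulae. Section \ref{sec:sv} returns to \eqref{sv}. The remaining proofs are in the two appendices.

\subsection*{Notations} We identify vector fields with first order differential operators and put $L=V_0+\frac12\sum_{i\geq 1}V_i^2$. The solution started at $x$ is $X^x$. A star denotes the formal adjoint for Lebesgue measure. For a surjective matrix $J$ we put $J^+=J^\top(JJ^\top)^{-1}$. The constant $C$ may change from line to line.

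\section{Preliminaries: assumptions, approximation process and the underlying Markov chain}\label{sec:prelim}

\subsection{Assumptions}
Give the letter $0$ the weight $w(0)=2$ and the letters $1,\dots,m$ the weight $1$. The weight $w(I)$ of a word $I=(i_1,\dots,i_j)$ is the sum of the weights of its letters. Put $V_{[I]}=[V_{i_1},[\dots,[V_{i_{j-1}},V_{i_j}]]]$, and let $\mathcal J_k$ be the set of words with $w(I)\le k$ and $i_j\ne0$. \emph{H\"ormander's condition of order $k$} holds at $x$ if the vectors $V_{[I]}(x)$, $I\in\mathcal J_k$, span $\R^d$. Order $1$ is ellipticity.

An exact algorithm needs local bounds on the coefficients. We supply them in the following form.

\begin{definition}
A \emph{gauge} at $x$ is a triple $(A,\varrho,M)$, where $A$ is an invertible matrix, $\varrho\in(0,1]$ and $M\ge1$, such that $B_x:=\{x+Az:|z|\le1\}\subset D$ and the fields $\hat V_i(z)=\varrho^{w(i)}A^{-1}V_i(x+Az)$ satisfy
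\[
\|\hat V_i\|_{\mathcal C^{2k+2}(|z|\le1)}\le M,\qquad \sum_{I\in\mathcal J_k}\langle \hat V_{[I]}(0),y\rangle^2\ge M^{-2}|y|^2\quad(y\in\R^d).
\]
\end{definition}

We always assume \A{AR}. The other two assumptions are used only where stated.
\begin{trivlist}
\item[\A{AR}] The fields $V_i$ are $\mathcal C^\infty$ on $D$, and for each $x\in D$ the solution $X^x$ almost surely never leaves $D$.
\item[\A{H}] For some $k$, H\"ormander's condition of order $k$ holds at every point of $D$. A Borel gauge $x\mapsto(A(x),\varrho(x),M(x))$ with $M/\varrho$ locally bounded is given.
\item[\A{G}] $D=\R^d$, and $V_1,\dots,V_m$ and the It\^o drift $V_0+\frac12\sum_{i\ge1}DV_i\,V_i$ have bounded derivatives of every positive order.
\end{trivlist}
The second sentence of \A{H} does not restrict the equation. One may take $\varrho=1$, $A(x)=\frac12(1\wedge\operatorname{dist}(x,D^c))\,\mathrm{Id}$ and the best $M$.

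We work with exact real numbers. Each of the following has unit \emph{cost}: an arithmetic operation, a comparison, an integer part, an elementary function, a memory access, a uniform random variable, and the evaluation at one point of the gauge or of a derivative of a coefficient. Transition densities are not supplied.

\subsection{Choice of the approximation process}\label{sec:model}
Fix $k\ge1$. Let $\mathcal A$ be the unital algebra generated by non-commuting letters $e_0,\dots,e_m$, in which all words of weight larger than $k$ are set to zero. The dilation $\delta_r$ is the automorphism of $\mathcal A$ with $\delta_re_i=r^{w(i)}e_i$. The span $\h$ of the brackets $e_{[I]}$, $I\in\mathcal J_k$, is an ideal of the Lie algebra $\g=\R e_0+\h$. We identify $\h$ with $\R^n$ through a homogeneous basis, with weights $w_1,\dots,w_n\le k$. Put
\[
Q=\sum_\nu w_\nu,\qquad \|\xi\|=\max_\nu|\xi_\nu|^{1/w_\nu},\qquad w\cdot\beta=\sum_\nu w_\nu\beta_\nu .
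\]

Let $\Pi:\mathcal A\to\h$ be a linear projection commuting with the dilations. On $\h$, the map $\Pi\circ\exp$ adds to each coordinate a polynomial in the coordinates of lower weight. Hence $\Pi:\exp\h\to\h$ has a polynomial inverse $Z$, which commutes with the dilations, and $DZ(0)$ is the inclusion of $\h$ in $\mathcal A$. The linear fields $a\mapsto ae_i$ for $i\ge1$, and $a\mapsto ae_0-e_0a$, are tangent to $\exp\h$. They define polynomial fields $U_i$ on $\R^n$ by
\begin{equation}\label{U}
DZ\,U_i=Ze_i\quad(i\ge1),\qquad DZ\,U_0=Ze_0-e_0Z.
\end{equation}
The component $U_i^\nu$ is homogeneous of weighted degree $w_\nu-w(i)$. It therefore involves only coordinates of weight less than $w_\nu$, and $\operatorname{div}U_i=0$.

Our approximation process is the diffusion $(\xi_t)$ started at $0$ with generator $\mathcal L=U_0+\frac12\sum_{i\ge1}U_i^2$. It does not depend on the coefficients of \eqref{sde}. It is a Brownian motion if $k=1$, and a Brownian motion with its L\'evy areas if $k=2$. For $s>0$ we always write $\eta=\delta_{1/\sqrt s}\xi$. We let $\lambda$ be the density of $n$ independent standard Cauchy variables, and put $\lambda_s(\xi)=s^{-Q/2}\lambda(\eta)$.

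We use two standard facts of Malliavin calculus. Call a random vector $F$ \emph{non-degenerate} if its components are in $\mathbb D^\infty$ and its inverse Malliavin matrix has all moments.
\begin{itemize}
\item A non-degenerate $F$ has a Schwartz density, whose seminorms are controlled by these moments and the $\mathbb D^\infty$ norms. For $G\in\mathbb D^\infty$ and each $\beta$, there is $H\in\mathbb D^\infty$ with $\E[\partial^\beta\varphi(F)G]=\E[\varphi(F)H]$ for all smooth $\varphi$ with bounded derivatives \cite[Propositions 2.1.4 and 2.1.5]{Nua}.
\item The solution of an SDE at a positive time is non-degenerate if H\"ormander's condition holds everywhere, the coefficients and their derivatives grow polynomially, and the flow, its derivatives and its inverse Jacobian have all moments, locally uniformly in time \cite[Section 4]{Hai}.
\end{itemize}

\begin{lem}\label{lem:heat}
The variable $\xi_s$ has a density $\Gamma(s,\xi)=s^{-Q/2}\Gamma_1(\eta)$, where $\Gamma_1$ is a Schwartz function, and $\partial_s\Gamma=\mathcal L^*\Gamma$. With $\varepsilon_0=1/(8Q)$, for each multi-index $\beta$ and $0<s\le1$,
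\begin{equation}\label{ratio}
(\sqrt s+\|\xi\|)^{(w\cdot\beta-1)_+}\,|\partial^\beta_\xi\Gamma(s,\xi)|\le C s^{-1/2-Q/2}\,\Gamma_1(\eta)^{1-\varepsilon_0}.
\end{equation}
\end{lem}

\begin{proof}
Taking commutators in \eqref{U} gives $DZ\,U_{[I]}=Ze_{[I]}$ for $I\in\mathcal J_k$. So H\"ormander's condition holds everywhere. The system is polynomial and triangular. Its flow, the derivatives of the flow and the inverse Jacobian are thus polynomials in iterated Brownian integrals, and $\xi_1$ is non-degenerate. The form of $\Gamma$ follows by scaling.

Let $P$ be a polynomial. There is $H\in\mathbb D^\infty$ such that $\int\varphi P\partial^\beta\Gamma_1=\E[\varphi(\xi_1)H]$ for all test functions $\varphi$. The IBP formula with $G=H^{8Q}$ and the multi-index $(1,\dots,1)$ gives $\E[\varphi(\xi_1)H^{8Q}]\le C\int\varphi$ for $\varphi\ge0$. By H\"older's inequality,
\[
\Big|\int\varphi P\partial^\beta\Gamma_1\Big|\le C\Big(\int\varphi\Gamma_1\Big)^{1-\varepsilon_0}\Big(\int\varphi\Big)^{\varepsilon_0}.
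\]
Letting $\varphi$ tend to a Dirac mass yields $|P\partial^\beta\Gamma_1|\le C\Gamma_1^{1-\varepsilon_0}$. This implies \eqref{ratio} by scaling.
\end{proof}

Fix $\ell\ge\sup\Gamma_1$. Since $\Gamma(s,\xi)\le C\|\xi\|^{-Q}$, there is $R_0$ such that the heat ball $\{\Gamma>\ell\}$ lies in $\{s<1,\ \|\xi\|\le R_0/2\}$. Put $\K=[0,1]\times\{\|\xi\|\le R_0\}$.

\subsection{Lifting of the diffusion}
For $a=\sum_Ia_Ie_{i_1}\cdots e_{i_j}\in\mathcal A$ and a smooth function $\varphi$, put
\[
\Lambda_x^\varphi(a)=\sum_{w(I)\le k}a_I\,V_{i_1}\cdots V_{i_j}\varphi(x),
\]
where the empty word contributes $a_\emptyset\varphi(x)$. We write $\Lambda_x$ when $\varphi$ is the identity of $\R^d$. The next lemma requires no bracket condition.

\begin{lem}\label{lem:taylor}
For $a\in\exp\g$, we have $\varphi(\Lambda_x(\delta_ra))=\Lambda_x^\varphi(\delta_ra)+O(r^{k+1})$ as $r\to0$.
\end{lem}

\begin{proof}
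Write $\log a=\sum_{j\le k}l_j(e_0,\dots,e_m)$, where $l_j$ is a Lie polynomial of weight $j$. Let $z_r$ be the image of $x$ under the time-one flow of $Y_r=\sum_jr^jl_j(V_0,\dots,V_m)$. Taylor's formula along this flow gives
\[
\varphi(z_r)=\sum_{i\le k}Y_r^i\varphi(x)/i!+O(r^{k+1})=\Lambda_x^\varphi(\delta_ra)+O(r^{k+1}).
\]
Applied to the identity, the same formula gives $z_r=\Lambda_x(\delta_ra)+O(r^{k+1})$.
\end{proof}

We map the model into the state space by the polynomial
\[
F_{x,r}(s,\xi)=\Lambda_x\big(\delta_r(e^{se_0}Z(\xi))\big)=F_{x,1}(r^2s,\delta_r\xi).
\]
When $k=1$, it is simply $x+r\sum_i\xi_iV_i(x)$.

\begin{lem}\label{lem:lift}
There are $\bar c,C,q>0$, depending only on $(d,m,k)$, with the following property. Let $(A,\varrho,M)$ be a gauge at $x$, let $0<r\le\bar c\varrho M^{-q}$, and put $\varkappa=CM^qr/\varrho$. Then $F_{x,r}(\K)\subset B_x$. Moreover, there are smooth fields $\tilde U_i(s,\cdot)$ on $\K$ such that $\tilde L=\tilde U_0+\frac12\sum_{i\ge1}\tilde U_i^2$ has these properties.
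\begin{enumerate}
\item[(i)] If $u$ is smooth and $v(s,\xi)=u(t+r^2s,F_{x,r}(s,\xi))$, then
\[
(\partial_s+\tilde L)v=r^2[(\partial_t+L)u](t+r^2s,F_{x,r}).
\]
\item[(ii)] $\tilde L^*=\mathcal L^*+\mathcal E$ with $\mathcal E=\sum_{|\beta|\le2}c_\beta\partial^\beta_\xi$, and on $\K$,
\[
|c_\beta|\le\varkappa(\sqrt s+\|\xi\|)^{(w\cdot\beta-1)_+},\qquad |\tilde U_i^\nu|\le C(\sqrt s+\|\xi\|)^{w_\nu-1}\quad(i\ge1).
\]
\item[(iii)] Suppose that one triple is a gauge at all points near a compact set $\U$. Then all derivatives of $\tilde U_i$ in $(x,s,\xi)\in\U\times\K$ are bounded uniformly in $r$. Each $x$-derivative of $c_\beta$ obeys the bound in (ii), with a constant times $r$ in place of $\varkappa$.
\end{enumerate}
The values of $\tilde U_i$ and $c_\beta$ at a point are computed at bounded cost.
\end{lem}

\begin{proof}
Passing to the fields $\hat V_i$ replaces $r$ by $r/\varrho$, so we assume $A=\mathrm{Id}$ and $\varrho=1$. Write $F=F_{x,1}$ and $a=e^{se_0}Z(\xi)$. The coefficients of $F-x$ are at most $CM^k$, and $D_\xi F(0,0)e_{[I]}=V_{[I]}(x)$. Hence there is a neighbourhood $\{\sqrt s+\|\xi\|\le c'M^{-q'}\}$ on which $F$ takes values in $B_x$ and $|(D_\xi F)^+|\le CM$. On it, define
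\[
R_i=(D_\xi F)^+\big(V_i(F)-\Lambda_x(ae_i)\big),\qquad 0\le i\le m.
\]
By \eqref{U}, $D_\xi F\,U_i=\Lambda_x(ae_i)$ for $i\ge1$, and $\partial_sF+D_\xi F\,U_0=\Lambda_x(ae_0)$. Therefore
\[
D_\xi F\,(U_i+R_i)=V_i(F)\quad(i\ge1),\qquad \partial_sF+D_\xi F\,(U_0+R_0)=V_0(F).
\]
These identities give (i) for $r=1$ on the neighbourhood, with $\tilde U_i=U_i+R_i$.

Say that a function has \emph{order} at least $j$ if its Taylor series at $(0,0)$ contains only monomials $s^l\xi^\beta$ with $2l+w\cdot\beta\ge j$. Say that an operator has \emph{degree} at most $j$ if its coefficient of $\partial_\xi^\beta$ has order at least $w\cdot\beta-j$, for every $\beta$. Degree bounds add under composition and are preserved by taking adjoints.

Apply Lemma \ref{lem:taylor} to $\varphi=V_i$. The expression $\Lambda_x(ae_i)$ is the sum defining $\Lambda_x^{V_i}(a)$, restricted to words of weight at most $k-w(i)$. So the components of $R_i$ have order at least $k+1-w(i)$. Since $w_\nu\le k$, the field $R_i$ has degree at most $w(i)-1$, while $U_i$ has degree at most $w(i)$. Hence
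\[
R_0+\tfrac12\sum_{i\ge1}(U_iR_i+R_iU_i+R_i^2)
\]
has degree at most $1$, and so does its adjoint $\sum_\beta c^1_\beta\partial^\beta_\xi$. The derivatives of $c^1_\beta$ up to order $2k-1$ are bounded by $C$ times a power of $M$. Taylor's formula then gives $|c_\beta^1|\le CM^q(\sqrt s+\|\xi\|)^{(w\cdot\beta-1)_+}$ for $q$ large. Likewise $|R_i^\nu|\le CM^q(\sqrt s+\|\xi\|)^{k}$ for $i\ge1$.

For general $r$, put $\tilde U_i(s,\xi)=U_i(\xi)+r^{w(i)}\delta_r^{-1}R_i(r^2s,\delta_r\xi)$. This is defined on $\K$ if $\bar c$ is small and $q\ge q'$. Then (i) holds and $c_\beta=r^{2-w\cdot\beta}c^1_\beta(r^2s,\delta_r\xi)$, which gives (ii). In the setting of (iii), $R_i$ is smooth in $(x,s,\xi)$ and has the stated order for every $x$. Its $x$-derivatives thus have the same order, and (iii) follows from Taylor's formula.
\end{proof}

We shall use the following Green identity. Let $g$ be $\mathcal C^2$ for $0<s\le1$, with $0\le g\le\Gamma$, with $g(s,\cdot)$ supported in $\{\|\xi\|<R_0\}$, and with $\int g(s,\xi)\,d\xi\to1$ as $s\to0$. Suppose that $K=(\tilde L^*-\partial_s)g$ is integrable. For smooth $v$ we have $\frac{d}{ds}\int gv=-\int Kv+\int g(\partial_s+\tilde L)v$. Integrating over $(0,s_*)$, with $s_*\le1$, gives
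\begin{equation}\label{green}
v(0,0)=\int (gv)(s_*,\xi)\,d\xi+\int_0^{s_*}\!\!\int Kv\,d\xi\,ds-\int_0^{s_*}\!\!\int g\,(\partial_s+\tilde L)v\,d\xi\,ds .
\end{equation}

\subsection{Markov chain on a random time grid}\label{sec:chain}
Put $\Phi(z)=(z-\ell)^3/z^2$ for $z>\ell$, and $\Phi(z)=0$ otherwise. Define
\[
\Psi(s,\xi)=e^{-4s^{1/4}}\Gamma(s,\xi),\qquad g=\Phi(\Psi),\qquad G(s)=\int g(s,\xi)\,d\xi .
\]
These functions depend only on $(m,k)$. We have $0\le g\le\Gamma$, and $g$ vanishes outside the heat ball. Changing variables to $\eta$ and using dominated convergence shows that $G(s)\to1$ as $s\to0$. The next lemma is the key estimate.

\begin{lem}\label{lem:pos}
There are $c\in(0,\bar c]$ and $C$, depending only on $(d,m,k)$, such that for $r\le c\varrho M^{-q}$ the kernel $K=(\tilde L^*-\partial_s)g$ satisfies
\[
0\le K(s,\xi)\le Cs^{-3/4}\lambda_s(\xi).
\]
\end{lem}

\begin{proof}
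For $z>\ell$ and $y=\ell/z$, we compute
\[
\Phi'=(1-y)^2(1+2y)\in[0,1],\qquad \Phi''=6y^2(1-y)/z\ge0,\qquad 0\le z\Phi'-\Phi\le z\Phi'.
\]
In particular $\Phi$ is $\mathcal C^2$. The zero order coefficient of $\tilde L^*$ is $c_0$, and $\partial_s\Gamma=\mathcal L^*\Gamma$. The chain rule gives
\begin{equation}\label{K}
K=\Phi'(\Psi)\,e^{-4s^{1/4}}\big(s^{-3/4}\Gamma+\mathcal E\Gamma\big)-c_0\big(\Psi\Phi'(\Psi)-\Phi(\Psi)\big)+\tfrac12\Phi''(\Psi)\sum_{i\ge1}(\tilde U_i\Psi)^2 .
\end{equation}
This vanishes unless $\Psi>\ell$. In that case $\Gamma_1(\eta)>\ell s^{Q/2}$, so \eqref{ratio} and Lemma \ref{lem:lift}(ii) give
\[
|\mathcal E\Gamma|/\Gamma+|c_0|\le C\varkappa s^{-1/2}\Gamma_1(\eta)^{-\varepsilon_0}+\varkappa\le C\varkappa s^{-9/16}.
\]
For $c$ small this is at most $s^{-3/4}$. The sum of the first two terms of \eqref{K} then lies in $[0,2s^{-3/4}\Gamma]$.

The third term is nonnegative. To bound it, use $\Phi''(\Psi)\le6(\ell/\Psi)^{4\varepsilon_0}/\Psi$, together with
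\[
(\ell/\Psi)^{4\varepsilon_0}\le Cs^{1/4}\Gamma_1(\eta)^{-4\varepsilon_0},\qquad (\tilde U_i\Psi)^2/\Psi\le Cs^{-1-Q/2}\Gamma_1(\eta)^{1-2\varepsilon_0}.
\]
The second inequality follows from \eqref{ratio} and Lemma \ref{lem:lift}(ii). The third term is thus at most $Cs^{-3/4-Q/2}\Gamma_1(\eta)^{1-6\varepsilon_0}$. We conclude because $1-6\varepsilon_0\ge1/4$ and $\Gamma_1^{1/4}\le C\lambda$.
\end{proof}

Now assume \A{H} and fix $T>0$. For $t<T$ and $x\in D$, put
\[
r=r(x)=c\varrho(x)M(x)^{-q},\qquad s_*=1\wedge\frac{T-t}{r^2}.
\]
By Lemma \ref{lem:pos} and \eqref{green} with $v=1$,
\begin{equation}\label{mu}
\mu_{t,x}(ds,d\xi)=\mathbf 1_{\{s<s_*\}}K(s,\xi)\,ds\,d\xi+g(s_*,\xi)\,\mathrm{Dirac}_{s_*}(ds)\,d\xi
\end{equation}
is a probability measure. For the same reason, it gives mass $G(s)$ to $[s,s_*]\times\R^n$ for each $0<s\le s_*$. The second term of \eqref{mu} vanishes when $s_*=1$.

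\begin{definition}
The chain $(\zeta_j,\bar X_j)$ starts from $(0,x_0)$. From a state $(t,x)$ with $t<T$, it draws $(s,\xi)$ from $\mu_{t,x}$ and moves to $(t+r^2s,F_{x,r}(s,\xi))$. It is stopped at $N=\inf\{j:\zeta_j=T\}$.
\end{definition}

\section{Probabilistic representation for the marginal law}\label{sec:rep}

Our first theorem needs no growth condition.

\begin{theorem}\label{thm:exact}
Assume \A{AR} and \A{H}, and let $T>0$ and $x_0\in D$. Then $N<\infty$ almost surely, and for every Borel function $h$ such that $h(X_T)$ is integrable,
\[
\E[h(X_T)]=\E[h(\bar X_N)].
\]
Let $f:D\to[0,\infty)$ be a Borel function such that $f\ge\varrho(x)^{-2}M(x)^{2q}$ on $B_x$, for every $x\in D$. Then $\E[N]$ and the expected cost of simulating $\bar X_N$ are at most
\begin{equation}\label{cost}
C\Big(1+\E\int_0^Tf(X_t)\,dt\Big).
\end{equation}
The constants $C$ and $q$ depend only on $(d,m,k)$.
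\end{theorem}

Under global bounds on the derivatives, the equation may degenerate completely away from its starting point. The sampler for this case is different, and rests on the approximation result of Appendix \ref{app:tech}.

\begin{theorem}\label{thm:point}
Assume \A{G}, and that H\"ormander's condition of some order holds at $x_0$. Then there is a closed ball $\U$ centred at $x_0$ such that, for every $T>0$, the variable $X^x_t$ can be sampled exactly, at an expected cost bounded uniformly in $(t,x)\in[T/2,T]\times\U$.
\end{theorem}

Both theorems are proved in Appendix \ref{app:proofs}.

\section{Integration by parts formulae}\label{sec:ibp}

In this section we assume only \A{AR} and H\"ormander's condition of order $k$ at $x_0$. Fix a small closed ball $\U$ centred at $x_0$, such that one triple is a gauge at all points near $\U$. Constants may now depend on the coefficients near $x_0$ and on the order $p\ge1$ of differentiation, but not on $T$ or $h$. By a \emph{solution} we mean a smooth function $u$ with $(\partial_t+L)u=0$ on $[0,T/2]\times O$, where $O$ is a neighbourhood of $\bigcup_{x\in\U}B_x$. We write $\mathcal Du=(\partial_x^\alpha u)_{|\alpha|\le p}$.

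The idea is to separate the parametrix error into two parts. We integrate by parts where the error is smooth. Near the pole, where it is singular but has small mass, we transfer the derivatives to $u$. We then repeat this on smaller and smaller scales.

\subsection{The transfer of derivative formula}

\begin{lem}\label{lem:transfer}
Let $x\in\U$, let $r$ be as in Lemma \ref{lem:lift}, and let $0\le t\le T/2-r^2$. There are a matrix-valued function $\theta^e_{x,r}$ and a vector-valued function $\theta^c_{x,r}$ of $(s,\xi)$, vanishing outside $\K$, with
\[
|\theta^e_{x,r}|\le Cr,\qquad|\theta^c_{x,r}|\le Cr^{-kp},
\]
and with the following property. If $(s,\xi)$ has density $\frac12s^{-1/2}\lambda_s(\xi)$ on $(0,1)\times\R^n$, then for every solution $u$,
\begin{equation}\label{transfer}
\mathcal Du(t,x)=\E\big[\theta^e_{x,r}\,\mathcal Du(t+r^2s,F_{x,r})+\theta^c_{x,r}\,u(t+r^2s,F_{x,r})\big].
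\end{equation}
\end{lem}

\begin{proof}
Let $\chi$ be smooth, with $0\le\chi\le1$, with compact support in $[0,1)\times\{\|\xi\|<R_0\}$, and equal to $1$ near $(0,0)$. Apply \eqref{green} to $\chi\Gamma$, with $s_*=1$ and $v=u(t+r^2s,F_{x,r})$. By Lemma \ref{lem:lift}(i),
\[
u(t,x)=\iint K^ev\,d\xi\,ds+\iint K^cv\,d\xi\,ds,\qquad K^e=\chi\,\mathcal E\Gamma,\quad K^c=[\tilde L^*-\partial_s,\chi]\Gamma .
\]

By Lemma \ref{lem:lift}(iii) and \eqref{ratio}, $K^e$ and its $x$-derivatives are bounded by $Crs^{-1/2}\lambda_s$. The $x$-derivatives of $F_{x,r}$ are bounded on $\K$. We differentiate the first integral in $x$ by the Leibniz and chain rules, and divide the resulting kernels by $\frac12s^{-1/2}\lambda_s$. This defines $\theta^e$.

The coefficients of the commutator in $K^c$ vanish near $(0,0)$. On their support, $s^{-1/2}\le C(1+\|\eta\|)$. Since $\Gamma_1$ is a Schwartz function, every derivative of $K^c$ in $(x,\xi)$ is bounded by $C\lambda_s$, uniformly in $r$. Put
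\[
Y_j=\delta_r^{-1}(D_\xi F_{x,1})^+(r^2s,\delta_r\xi)\,\partial_{x_j}F_{x,r}(s,\xi).
\]
Then $\partial_{x_j}v=Y_j\cdot\nabla_\xi v$. Moreover $Y_j$ and its derivatives in $(x,\xi)$ are $O(r^{-k})$. An IBP in $\xi$ gives
\[
\partial_{x_j}\int K^cv\,d\xi=\int\big(\partial_{x_j}K^c-\operatorname{div}_\xi(Y_jK^c)\big)v\,d\xi.
\]
After at most $p$ iterations we obtain kernels bounded by $Cr^{-kp}\lambda_s$. Dividing them by $\frac12s^{-1/2}\lambda_s$ defines $\theta^c$.
\end{proof}

\subsection{The integration by parts formulae}

\begin{theorem}\label{thm:ibp}
Assume \A{AR} and H\"ormander's condition of order $k$ at $x_0$. Let $T>0$ and $|\alpha|=p\ge1$. One can simulate, at expected cost at most $C$, a triple $(\tau,\hat X,\Theta_\alpha)\in[0,T/2]\times\U\times\R$ with
\[
|\Theta_\alpha|\le C\,(T\wedge1)^{-k|\alpha|/2}
\]
and with the following property. Given the triple, let $\bar X$ have the law of $X^{x}_{T-t}$ with $(t,x)=(\tau,\hat X)$. Let $h$ be a Borel function with
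\[
\|h\|_1<\infty,\qquad\text{where }\ \|h\|_a^a:=\sup_{t\in[T/2,T],\,x\in\U}\E|h(X^x_t)|^a .
\]
Then $x\mapsto\E[h(X_T^x)]$ is $\mathcal C^\infty$ near $x_0$, and
\[
\partial^\alpha_{x_0}\E[h(X_T)]=\E[h(\bar X)\Theta_\alpha].
\]
For every $a\ge1$, the $L^a(\Pp)$ norm of $h(\bar X)\Theta_\alpha$ is at most $C(T\wedge1)^{-k|\alpha|/2}\|h\|_a$.

Finally, for $\U$ small enough, $(\bar X,\Theta_\alpha)$ is simulated at finite expected cost if \A{G} holds, or if \A{H} holds and \eqref{cost} is bounded over starting points in $\U$.
\end{theorem}

\begin{proof}
\emph{Step 1: the formula for solutions.}
Let $\U'$ be the open ball concentric with $\U$ and of half its radius. Put $r_j=2^{-j}\bar r\sqrt{T\wedge1}$, where $\bar r>0$ is small. Start from $t_0=0$ and $z_0=x\in\U'$. Let $(s_j,\xi^j)$ be independent with the density of Lemma \ref{lem:transfer}. Put
\[
t_{j+1}=t_j+r_j^2s_j,\qquad z_{j+1}=F_{z_j,r_j}(s_j,\xi^j),
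\]
except that $z_{j+1}=z_j$ if $(s_j,\xi^j)\notin\K$. We have $|z_{j+1}-z_j|\le Cr_j$. So we can choose $\bar r$, independently of $p$ and $T$, such that $z_j\in\U$ and $t_j+r_j^2\le T/2$ for all $j$.

Let $\theta^e_j$ and $\theta^c_j$ be the weights of Lemma \ref{lem:transfer} at step $j$. Then
\begin{equation}\label{product}
|\theta^e_0\cdots\theta^e_{j-1}|\le(C\bar r)^j\,2^{-j(j-1)/2}.
\end{equation}
This tends to zero, and $\mathcal Du$ is bounded on $[0,T/2]\times\U$. Iterating \eqref{transfer} therefore gives
\[
\mathcal Du(0,x)=\sum_{j\ge0}\E\big[\theta^e_0\cdots\theta^e_{j-1}\theta^c_j\,u(t_{j+1},z_{j+1})\big].
\]
Draw an independent integer $J\ge0$ with $\Pp(J=j)=2^{-j-1}$, and set
\[
\tau=t_{J+1},\qquad\hat X=z_{J+1},\qquad\Theta_\alpha=2^{J+1}\big(\theta^e_0\cdots\theta^e_{J-1}\theta^c_J\big)_\alpha .
\]
Then
\begin{equation}\label{ibpu}
\partial_x^\alpha u(0,x)=\E[u(\tau,\hat X)\Theta_\alpha].
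\end{equation}
By \eqref{product},
\[
|\Theta_\alpha|\le C r_0^{-kp}\sup_{j\ge0}(2^{kp+1}C\bar r)^j2^{-j(j-1)/2}\le C(T\wedge1)^{-kp/2}.
\]

\emph{Step 2: non-smooth payoffs.}
Call a bounded Borel function $u$ on $[0,T/2]\times\U$ \emph{admissible} if $u(0,\cdot)$ is smooth on $\U'$ and \eqref{ibpu} holds there for all $\alpha\neq 0$. That formula bounds every derivative by a constant times $\sup|u|$. By the Arzel\`a--Ascoli theorem and dominated convergence, a bounded pointwise limit of admissible functions is admissible.

Put $u_h(t,x)=\E[h(X^x_{T-t})]$. For $h\in\mathcal C_c^\infty(D)$, this is a bounded pointwise limit of solutions, by the truncation in Step 1 of Appendix \ref{app:exact}. So $u_h$ is admissible. The monotone class theorem extends this to bounded Borel $h$. Truncating $h$ extends it to $\|h\|_1<\infty$. The formula and the moment bound follow by conditioning on the triple.

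\emph{Step 3: the cost.}
We have $\E[J+1]=2$. If $k=1$, the weights are given in closed form.

In general, consider an entry of $\theta^e_j$ or $\theta^c_j$, divided by its bound in Lemma \ref{lem:transfer}. It is a linear combination of finitely many numbers $\partial^\beta\Gamma_1(\eta)$, with coefficients at most $C(s^{-1}+|\eta|)^b$ for a fixed $b$. By Lemma \ref{lem:fast}, it is computed within $\varepsilon$ at cost $C(s^{-1}+|\eta|)^{b\gamma}\varepsilon^{-\gamma}$, for any $\gamma>0$. The prefactor is integrable when $\gamma$ is small.

By Lemma \ref{lem:coin}, we can thus replace each entry, at bounded expected cost, by its bound times a random sign, with the same conditional mean. We use conditionally independent signs. As $\Theta_\alpha$ is multilinear in the weights, \eqref{ibpu} and the bound on $\Theta_\alpha$ are preserved. The last assertion follows from Theorems \ref{thm:exact} and \ref{thm:point}.
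\end{proof}

\begin{remark}\label{rem:sharp}
The exponent $k|\alpha|/2$ is optimal for every $k$ and $|\alpha|$. Take $m\ge2$, and let $X$ be the approximation process itself, with $x_0=0$. Choose $\nu$ with $w_\nu=k$. The fields $U_i$ do not depend on $\xi_\nu$, so shifting that coordinate of the starting point shifts the whole law. Any weight that represents $\partial_\nu^p$ for all bounded $h$ therefore satisfies
\[
\E|\Theta|\ge\|\partial^p_\nu\Gamma(T,\cdot)\|_{L^1}=T^{-kp/2}\|\partial_\nu^p\Gamma_1\|_{L^1}.
\]
\end{remark}

\section{Application to stochastic volatility models}\label{sec:sv}

For \eqref{sv} and $X=(\ln S,Y)$, the vector fields are
\[
V_1=\big(\sqrt{1-\rho^2}\,\sigma_S,\,0\big),\qquad V_2=(\rho\sigma_S,\,\sigma_Y),\qquad V_0=\big(\mu-\tfrac12\sigma_S^2-\tfrac12\rho\sigma_Y\sigma_S',\ b_Y-\tfrac12\sigma_Y\sigma_Y'\big).
\]
Derivatives in $s_0$ follow from those in $\ln s_0$ by the chain rule.

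\begin{corollary}
In each case below, $(S_T,Y_T)$ can be sampled exactly at finite expected cost. Moreover, for $h$ as in Theorem \ref{thm:ibp}, every derivative $\partial^i_{s_0}\partial_{y_0}^j$ of the price has a representation \eqref{goal} with a bounded weight, simulated at finite expected cost.
\begin{enumerate}
\item[(a)] $\sigma_S,\sigma_Y\in\mathcal C_b^\infty(\R)$, the drift $b_Y$ has bounded derivatives of every positive order, and $\sigma_S(y_0)\sigma_Y(y_0)\ne0$.
\item[(b)] The coefficients are smooth on $\R$, and $Y$ does not explode. With $\omega(y)=1+|y|$ or $\omega(y)=e^{|y|}$, there are $k,a,C$ such that the coefficients and their derivatives up to order $2k+3$ are bounded by $C\omega^a$, and
\[
\sigma_Y\ge C^{-1}\omega^{-a},\qquad\sum_{j<k}|\sigma_S^{(j)}|\ge C^{-1}\omega^{-a}.
\]
All moments of $\omega(Y_t)$ are bounded for $t\le T$, locally uniformly in $y_0$.
\item[(c)] $\sigma_S(y)=\sqrt y$ on $(0,\infty)$, and $\kappa,\bar y,\sigma>0$. Either $b_Y=\kappa(\bar y-y)$, $\sigma_Y=\sigma\sqrt y$ and $2\kappa\bar y>\sigma^2$ (Heston), or $b_Y=\kappa y(\bar y-y)$ and $\sigma_Y=\sigma y^{3/2}$ (the $3/2$ model).
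\end{enumerate}
\end{corollary}

Case (b) with $k=1$ contains the setting of \cite{CFL}. It also contains the Scott and Hull--White models, in which $\sigma_S$ is an exponential of a Gaussian factor $Y$. With $k=2$ it contains the Stein--Stein type model $\sigma_S(y)=\sigma_1y+\sigma_2$, $\sigma_1\ne0$, with an Ornstein--Uhlenbeck factor. That model is tested numerically in \cite{CFL}, but lies outside the theorems there.

\begin{proof}
In case (a), \A{G} holds and the equation is elliptic at the starting point. Apply Theorems \ref{thm:point} and \ref{thm:ibp}.

In case (b), we have $\operatorname{ad}_{V_2}^jV_1=\big(\sqrt{1-\rho^2}\,(\sigma_Y\partial_y)^j\sigma_S,\,0\big)$, a bracket of weight $j+1$. The functions $(\sigma_Y\partial_y)^j\sigma_S$ and $\sigma_S^{(j)}$, $j<k$, are related by a triangular matrix with diagonal entries $\sigma_Y^j$. This matrix and its inverse are bounded by $C$ times a power of $\omega$. Hence $(\mathrm{Id},1,C\omega^{a'})$ is a gauge for $C$ and $a'$ large. We can take for $f$ a multiple of a power of $\omega$, and \eqref{cost} is finite.

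In case (c), take $k=1$ and
\[
\varrho=\frac{\sqrt y}{2(1+y)},\qquad A=\varrho\,\operatorname{diag}\big(\sigma_S(y),\,\sigma_Y(y)/\sigma\big).
\]
On $B_x$ the second coordinate stays in $[y/2,3y/2]$. So $\hat V_1,\hat V_2$ are bounded with their derivatives and uniformly non-degenerate. The field $\hat V_0$ and its derivatives are bounded by $C\varrho(1+y)/\sqrt y\le C$. Thus $M$ can be taken constant, and $f=C(y+1/y)$.

In the Heston model $Y$ stays positive and $\E[Y_t]$ is bounded. It\^o's formula for $\ln Y$, localization and $\ln y\le y$ give
\[
(\kappa\bar y-\sigma^2/2)\,\E\int_0^TY_t^{-1}dt\le y_0+\kappa\bar yT-\ln y_0+\kappa T.
\]
In the $3/2$ model, $1/Y$ is a square-root process with volatility $\sigma$ and drift $\kappa+\sigma^2$ at zero. It satisfies the strict Feller condition, so the same bounds apply to it. In both models \eqref{cost} is finite, locally uniformly in $y_0$.
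\end{proof}

When $2\kappa\bar y<\sigma^2$, the Heston variance reaches zero and Theorem \ref{thm:exact} does not apply. Formula \eqref{ibpu} is local, and still gives bounded weights for any smooth solution of the pricing equation in $\{y>0\}$. The continuation from $(\tau,\hat X)$ must then be simulated by another method, such as that of \cite{BrK}.

\appendix

\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:point}}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:exact}}\label{app:exact}
Let $\mathcal P$ be the transition kernel of the chain. For $t<T$, put
\[
\mathcal G\varphi(t,x)=r^2\int_0^{s_*}\!\!\int g(s,\xi)\,\varphi\big(t+r^2s,F_{x,r}(s,\xi)\big)\,d\xi\,ds.
\]
By \eqref{green} and Lemma \ref{lem:lift}(i), every smooth $u$ satisfies
\begin{equation}\label{mean}
u=\mathcal Pu-\mathcal G(\partial_t+L)u\qquad\text{for }t<T.
\end{equation}

\emph{Step 1: mean value properties.}
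Let $h\in\mathcal C_c^\infty(D)$, and let $f_2,f_3\ge0$ be smooth on $D$, with $f_2$ compactly supported. Put
\[
u_1=\E\, h(X^x_{T-t}),\qquad u_2=\E\int_0^{T-t}f_2(X^x_s)\,ds,\qquad u_3=\E\exp\Big(-\int_0^{T-t}f_3(X^x_s)\,ds\Big).
\]
We claim that
\begin{equation}\label{three}
u_1=\mathcal Pu_1,\qquad u_2=\mathcal Pu_2+\mathcal Gf_2,\qquad u_3\le\mathcal Pu_3.
\end{equation}
Multiply the fields $V_i$ and the function $f_3$ by cut-offs $\chi_j\in\mathcal C_c^\infty(D;[0,1])$, equal to $1$ on any given compact set for $j$ large. The corresponding functions $u_1^j,u_2^j,u_3^j$ are smooth on $[0,T]\times\R^d$. For $j$ large, $\partial_t+L$ maps them to $0$, $-f_2$ and $f_3u_3^j\ge0$ on that compact set. By \eqref{mean}, they satisfy \eqref{three} at any given point, for $j$ large. By non-explosion they converge boundedly and pointwise to $u_1,u_2,u_3$. This proves the claim.

The second identity in \eqref{three} is an equality between finite measures tested against $f_2$. It therefore extends to all Borel $f_2\ge0$.

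\emph{Step 2: termination and the law of $\bar X_N$.}
Let $D_0\subset D$ be compact, and choose a smooth $f_0\ge0$ with $\{f_0>0\}=D\setminus D_0$. Take $f_3=jf_0$ and let $j\to\infty$. Then $u_3$ decreases to
\[
\bar u(t,x)=\Pp(X_s^x\in D_0\text{ for all }s<T-t).
\]
So $1-\bar u(\zeta_j,\bar X_j)$, stopped at $N$, is a nonnegative supermartingale. It equals $1$ when $\zeta_j<T$ and $\bar X_j\notin D_0$. Hence
\[
\Pp(\bar X_j\notin D_0\text{ for some }j<N)\le1-\bar u(0,x_0).
\]
The right side tends to zero as $D_0$ exhausts $D$. Almost surely, then, $(\bar X_j)_{j<N}$ stays in a compact set, on which $r(\cdot)$ is bounded below.

Fix $s_1\in(0,1)$ such that $G\ge1/2$ on $(0,s_1]$. With conditional probability at least $1/2$, a step from $(t,x)$ advances time by at least $(r(x)^2s_1)\wedge(T-t)$. The conditional Borel--Cantelli lemma gives $N<\infty$ almost surely.

By \eqref{three}, $u_1(\zeta_j,\bar X_j)$ is a bounded martingale. So $\E\, h(\bar X_N)=\E\, h(X_T)$ for $h\in\mathcal C_c^\infty(D)$, and the two laws coincide.

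\emph{Step 3: the number of steps.}
A step with $s_*<s_1$ is the last one with conditional probability $G(s_*)\ge1/2$. The expected number of such steps is thus at most $2$. For the other steps we use $f\ge c^2r(x)^{-2}$ on $B_x$, which gives
\[
\mathcal Gf(t,x)\ge c^2\int_0^{s_1}G(s)\,ds\ge c^2s_1/2.
\]
Iterating the second identity of \eqref{three} with $f_2=f$ gives $\E\sum_{j<N}\mathcal Gf(\zeta_j,\bar X_j)\le\E\int_0^Tf(X_t)\,dt$. Therefore $\E[N]$ is bounded by \eqref{cost}.

\emph{Step 4: the cost of one step.}
By Lemma \ref{lem:pos} and $g\le C\lambda_s$, the measure $\mu_{t,x}$ is at most a constant times
\[
\mathbf 1_{\{0<s<1\}}s^{-3/4}\lambda_s(\xi)\,ds\,d\xi+\lambda_{s_*}(\xi)\,\mathrm{Dirac}_{s_*}(ds)\,d\xi.
\]
This measure has mass $5$ and is sampled directly. Rejection sampling thus needs a bounded expected number of trials. If $k=1$, the acceptance probabilities are given in closed form.

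In general, we compute them from the numbers $\partial^\beta\Gamma_1(\eta)$, $|\beta|\le2$. The functions $\Phi,\Phi',\Phi''$ are Lipschitz. By \eqref{K}, the acceptance probability for the first component is Lipschitz in these numbers on bounded sets, with constant $C(s^{-1}+|\eta|)^b$ for a fixed $b$. For the second component the Lipschitz constant is $C/\lambda(\eta)$.

By Lemmas \ref{lem:fast} and \ref{lem:coin}, given the proposal, the test is decided at expected cost $C(s^{-1}+|\eta|)^{b\gamma}$ or $C\lambda(\eta)^{-\gamma}$, respectively. Both are integrable under the proposal for $\gamma$ small. So one step has conditional expected cost at most $C(d,m,k)$, and the total expected cost is at most $C\,\E[N]$. \qed

\subsection{Proof of Theorem \ref{thm:point}}
Let $\U$ be a closed ball centred at $x_0$ on which H\"ormander's condition holds. Under \A{G}, $X^x_t$ is non-degenerate, with all the relevant moments bounded uniformly in $(t,x)\in[T/2,T]\times\U$; see \cite[Theorem 2.17]{KS2} and \cite[Section 2.3]{Nua}. Its densities $p_{t,x}$ therefore form a bounded subset of the Schwartz space. In particular $p_{t,x}\le C_1\lambda$, where $\lambda$ is now the product Cauchy density on $\R^d$.

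Propose $y$ from $\lambda$, and accept it with probability $p_{t,x}(y)/(C_1\lambda(y))$. By Lemma \ref{lem:fast}, this number is computed within $\varepsilon$ at cost $C(\varepsilon\lambda(y))^{-1/4}$. By Lemma \ref{lem:coin} and $\int\lambda^{3/4}<\infty$, one trial has bounded expected cost. The expected number of trials is $C_1$. \qed

\section{Some technical results}\label{app:tech}

\begin{lem}\label{lem:coin}
Suppose that $z\in[0,1]$ can be computed within any $\varepsilon\in(0,1)$ at cost $H\varepsilon^{-\gamma}$, where $H\ge1$ and $\gamma\le1/2$. Then a Bernoulli variable of mean $z$ can be generated at expected cost $CH$.
\end{lem}

\begin{proof}
Draw a uniform variable $\upsilon$. For $j=1,2,\dots$, compute $z_j$ with $|z_j-z|\le2^{-j}$, and stop as soon as $|\upsilon-z_j|>2^{-j}$. At that point $\mathbf 1_{\{\upsilon\le z\}}$ is known. Stage $j+1$ is reached with probability at most $4\cdot2^{-j}$, and costs at most $CH2^{j/2}$.
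\end{proof}

\begin{lem}\label{lem:fast}
Assume \A{G}. Let $\Pi:\R^d\to\R^{d'}$ be linear, and let $\mathcal C\subset(0,\infty)\times\R^d$ be compact. Suppose that for $(t,x)\in\mathcal C$ the variables $\Pi X_t^x$ have densities $p_{t,x}$ that form a bounded subset of the Schwartz space. Then, for every $\beta$ and $\gamma>0$, the number $\partial^\beta p_{t,x}(y)$ can be computed within $\varepsilon\in(0,1)$ at cost $C\varepsilon^{-\gamma}$, uniformly in $(t,x)\in\mathcal C$ and $y$. In particular, $\partial^\beta\Gamma_1(\eta)$ can be computed in this way.
\end{lem}

\begin{proof}
The last assertion follows from the first, because $\xi_1=\Pi Z(\xi_1)$ and, by \eqref{U}, $Z(\xi_t)$ solves a linear SDE in $\mathcal A$.

Fix a large integer $P$, on which constants may depend. Let $J\ge1$ be an integer and put $\Delta=t/J$. We first construct a discrete probability measure $\pi_J$, at cost $CJ^{2d+1}$, such that
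\begin{equation}\label{weak}
|\pi_J(\varphi)-\E\varphi(X_t^x)|\le CJ^{1-P}\|\varphi\|_{\mathcal C_b^{2P+2}}.
\end{equation}

\emph{Step 1: truncation.}
Multiply the It\^o coefficients by $\chi(\cdot/R)$, where $R\ge1$ and $\chi$ is a smooth cut-off equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. The derivatives of positive order of the new coefficients are bounded uniformly in $R$. So the new semigroup $P^R_s$ is bounded on $\mathcal C_b^{2P+2}$, uniformly in $R$ and in bounded $s$. By the moment bounds for $\sup_{s\le t}|X_s^x|$, the truncation changes $\E\varphi(X_t^x)$ by at most $C_aR^{-a}\|\varphi\|_\infty$, for every $a$. From now on $L$ and $\Lambda$ refer to the truncated equation.

\emph{Step 2: cubature.}
Use the algebra $\mathcal A$ with $k=2P+1$. The solution of
\[
d\Sigma=\Sigma e_0\,dt+\sum_{i\ge1}\Sigma e_i\circ dB^i,\qquad\Sigma_0=1,
\]
stays in $\exp\g$, and $\E\Sigma_1=\exp(e_0+\frac12\sum_{i\ge1}e_i^2)$. The mean of a random vector lies in the convex hull of any set that carries it. So there are finitely many $a_j\in\exp\g$, and probabilities $p_j$, with $\sum_jp_ja_j=\E\Sigma_1$. Consequently
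\[
\sum_jp_j\Lambda^\varphi_z(\delta_{\sqrt\Delta}a_j)=\sum_{i\le P}\Delta^iL^i\varphi(z)/i!.
\]
By Lemma \ref{lem:taylor}, $\Lambda_z^\varphi(\delta_ra_j)$ is the Taylor polynomial of degree $2P+1$ of $r\mapsto\varphi(\Lambda_z(\delta_ra_j))$. Every derivative of the truncated fields grows at most polynomially in $R$. Taylor's formula in $r$, and for the semigroup, thus gives an exponent $b=b(P)\ge1$ such that, for all $z$,
\[
\Big|\sum_jp_j\varphi\big(\Lambda_z(\delta_{\sqrt\Delta}a_j)\big)-P^R_\Delta\varphi(z)\Big|\le CR^b\Delta^{P+1}\|\varphi\|_{\mathcal C_b^{2P+2}},\qquad|\Lambda_z(\delta_{\sqrt\Delta}a_j)-z|\le CR^b.
\]
Choose $R=J^{1/b}$. The one-step error is then $O(J^{-P})$. The truncation error is also $O(J^{-P})$, on taking $a=bP$.

\emph{Step 3: recombination.}
Start from the Dirac mass at $x$, and repeat the following $J$ times. First split each atom $z$ into the atoms $\Lambda_z(\delta_{\sqrt\Delta}a_j)$, in the proportions $p_j$. Then, in each cube of a grid of mesh $1/J$, keep at most $\binom{P+d}{d}$ atoms, with nonnegative masses chosen to preserve the moments of degree at most $P$. This is Carath\'eodory's reduction, and it has bounded cost per atom removed. It changes the integral of $\varphi$ by at most $CJ^{-P-1}\|\varphi\|_{\mathcal C_b^{P+1}}$. Let $\pi_J$ be the final measure.

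Atoms outside the ball of radius $2R$ do not move, and the others move by at most $CJ$. So all atoms stay in a ball of radius $CJ$, which meets $CJ^{2d}$ cubes. The total cost is $CJ^{2d+1}$. Summing the errors of the $J$ steps, applied to the functions $P^R_{t-i\Delta}\varphi$, gives \eqref{weak}.

\emph{Step 4: the density.}
Let $\psi$ be a Gaussian density on $\R^{d'}$ times a polynomial, with integral $1$ and with vanishing moments of orders $1,\dots,P$. Put $\psi_J(y)=J^{d'/4}\psi(J^{1/4}y)$ and $\varphi(z)=(\partial^\beta\psi_J)(y-\Pi z)$. Then
\[
|\E\varphi(X_t^x)-\partial^\beta p_{t,x}(y)|\le CJ^{-P/4},\qquad\|\varphi\|_{\mathcal C_b^{2P+2}}\le CJ^{(2P+2+d'+|\beta|)/4}.
\]
If $P\ge6+d'+|\beta|$, then \eqref{weak} shows that $\pi_J(\varphi)$ is within $CJ^{-P/4}$ of $\partial^\beta p_{t,x}(y)$. Accuracy $\varepsilon$ therefore costs $C\varepsilon^{-4(2d+1)/P}$, and $P$ is arbitrarily large.
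\end{proof}

\end{document}
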